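\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\mathrm{GL}_+}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\title{Nonlinear capacities and homogenization of a perforated hyperelastic medium with clamped holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
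We study a hyperelastic body clamped on a dilute periodic array of holes. Deformations are homeomorphisms, and the stored energy is frame-indifferent, infinite when the Jacobian is not positive, and of growth $p>d-1$. We find the homogenized law for all sizes of the holes, all bounded loads and all $d\ge2$. For $d\ge3$, the law known for the Lam\'e system is recovered only when the displacement is much smaller than the holes. When it is much larger, the holes exert a force that is homogeneous of degree $d-1$ and independent of their size and shape. In particular, arbitrarily small holes immobilize the body under a fixed load, although they are invisible in the linear theory. The exponent $d-1$ is sharp for this force. The main tool is a cut-off procedure for homeomorphisms that preserves injectivity and controls the energy.

\smallskip
\noindent{\bf Key words}: periodic homogenization, perforated domain, finite elasticity, non-interpenetration, capacity.

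\smallskip
\noindent{\bf Mathematics subject classification}: 35B27, 74B20, 74Q05, 49J45
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find the effective behavior of a nonlinearly elastic body that is clamped on many small holes. Let $D\subseteq\R^d$, $d\ge2$, be the reference domain, and let $D^\eps$ be what remains after removing holes of size $a=a_\eps\ll\eps$ centered on the lattice $\eps\Z^d$. Under a dead load $\ell f$, of amplitude $\ell=\ell_\eps\in(0,1]$, the deformation $y$ tends to minimize
\begin{equation}\label{eq:J}
J_\eps(y)=\int_D W(\nabla y)-\ell\int_D f\cdot(y-\id),\qquad y=\id\ \text{ outside }D^\eps .
\end{equation}
The stored energy $W(F)$ is frame-indifferent and is infinite when $\det F\le0$. We require $y$ to be a homeomorphism, so that matter does not interpenetrate.

Replacing $W$ by its quadratic approximation leads to the Lam\'e system, for which the problem was solved by Jing \cite{Jing}. For $d=3$ the limit is a law of Darcy type if $a\gg\eps^3$, a law of Brinkman type if $a\sim\eps^3$, and the unperturbed system if $a\ll\eps^3$. Under a fixed load the displacement is of order $\min\{1,\eps^3/a\}$. The strain next to a hole is this quantity divided by $a$, and it is small only if $a\gg\eps^{3/2}$. Hence, however weak the fixed load is, the critical and sub-critical regimes lie outside the range where linearization can be trusted. One would like to know what finite elasticity predicts there.

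The prediction turns out to be of a different nature. Suppose that $d=3$ and that $W$ is isotropic with growth $p>2$. If $\ell=1$ and $a=o(\eps^{3/2})$, then almost minimizers of \eqref{eq:J} satisfy
\begin{equation}\label{eq:introD}
\frac{y^\eps-\id}{\eps^{3/2}}\longrightarrow\frac{f}{\sqrt{\kappa|f|}},
\end{equation}
where $\kappa>0$ depends on $W$ alone. So the holes never become invisible. If $\ell=\eps^3$ and $a=o(\eps^3)$, then $(y^\eps-\id)/\eps^3$ converges to the solution of
\begin{equation}\label{eq:introB}
-\mu\Delta u-(\lambda+\mu)\nabla\operatorname{div}u+\kappa|u|u=f\ \text{ in }D,\qquad u=0\ \text{ on }\partial D .
\end{equation}
The mechanism is topological. Suppose the matter around a hole is displaced by $\delta\gg a$. The image of a sphere that surrounds the hole must still surround it, so every such sphere of radius less than $\delta$ is stretched to a diameter of order $\delta$. For $p>d-1$ this costs an energy of order $\delta^d$, whatever $a$ is. When $d-1<p\le d$ points have zero $p$-capacity, and the effect is due entirely to non-interpenetration. Formulas \eqref{eq:introD} and \eqref{eq:introB} are special cases of Theorem \ref{thm:hom}, which covers all dilute regimes.

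We recall the work closest to ours. The critical size and the ``strange term'' were identified by Cioranescu and Murat \cite{CM} for the Laplacian and by Allaire \cite{All} for viscous fluids. Ansini and Braides \cite{AB} treated nonconvex vectorial energies with two-sided $p$-growth, and obtained a capacitary formula for the strange term. Sigalotti \cite{Sig} considered $p=d$, and Braides, Noselli and Vincini \cite{BNV} considered general constraints on the holes. Their growth conditions exclude any constraint on the Jacobian. The passage from finite to linear elasticity is due to Dal Maso, Negri and Percivale \cite{DNP} and rests on the rigidity estimate of \cite{FJM}; see \cite{MN} for its interplay with homogenization. Engl, Plucinsky and Tobasco \cite{EPT} derived the Flamant solution for a planar wedge, and a nonlinear core also enters their logarithmic energy scale. Under constraints on the Jacobian, upper bounds can be obtained by composing maps instead of adding them \cite{CD,RS}, and we use this idea too. We know of no earlier derivation of a strange term for injective deformations.

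\medskip

The difficulty lies in the lower bound. To compare a deformation with the cell problem, one must replace it by a translation far from a given hole. In \cite{AB} this is done by a convex combination on an annulus, which would destroy injectivity. We instead conjugate the whole deformation by a radial map that is the identity near the hole and behaves like $|x|^{\theta-1}x$ far from it. The deformation near the hole is unchanged, and the rest of the body is shrunk with bounded distortion. No interpolation is needed until we are outside $D$, where the deformation is already trivial. Since the holes are dilute, the shrunken copies of all the other holes carry negligible energy. Localizing a homeomorphism by conjugation is an old device in topology, going back to Alexander's trick. The point here is the energy estimate of Lemma \ref{lem:cut}.

Section \ref{sec:main} contains the assumptions and the results. In section \ref{sec:cut} we prove the oscillation and cut-off estimates and study the cell problem. The energy near the holes is computed in section \ref{sec:holes}, and the homogenization theorem is proved in section \ref{sec:proof}. Some standard facts are collected in the appendix.

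\smallskip
\noindent{\bfseries Notations.} $B_r(x)$ is an open ball, $B_r=B_r(0)$ and $A_r=B_{2r}\setminus B_r$. We write $\langle w\rangle_E$ for the average of $w$ on $E$, $\osc_Ew$ for the diameter of $w(E)$, and $s\wedge t=\min\{s,t\}$. $\GL$ is the set of $d\times d$ matrices with positive determinant. The Legendre transform of $\varphi$ is $\varphi^*$. We fix a smooth $\chi:\R^d\to[0,1]$ with $\chi=0$ on $B_1$ and $\chi=1$ outside $B_2$. Positive constants $c,C$ do not depend on $\eps$, and the subscript $\eps$ is often dropped.

\section{Preliminaries and main results}\label{sec:main}

\subsection{Geometric set-ups and assumptions}
Let $f\in L^2(D;\R^d)$. We assume the following.
\begin{itemize}
\item[(A1)] $D$ is a bounded Lipschitz domain. The model hole $T\subset B_1$ is the closure of a Lipschitz domain that contains $0$.
\item[(A2)] $W:\R^{d\times d}\to[0,\infty]$ is finite and $C^1$ on $\GL$, infinite elsewhere, and $C^2$ near $I$. Moreover $W(I)=0$, and $W(RF)=W(F)$ for $R\in SO(d)$.
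\item[(A3)] $W(F)\ge c\dist^2(F,SO(d))+c\dist^p(F,SO(d))$, where $p>d-1$ if $d\ge3$, and $p=2$ if $d=2$.
\item[(A4)] $|DW(F)F^t|+|F^tDW(F)|\le C(1+W(F))$ on $\GL$.
\end{itemize}
Condition (A4) is the usual bound on the stress from \cite{Ball}. No convexity is assumed. An example is $W(F)=|F|^p-d^{p/2}+\frac pqd^{p/2-1}((\det F)^{-q}-1)$ with $q>0$. We set
\[
Q(G)=\tfrac12D^2W(I)[G,G],\qquad \cL u=\operatorname{div}DQ(\nabla u),\qquad H(F)=W(F)+|F-I|^2+|F-I|^p .
\]
The material is isotropic if also $W(FR)=W(F)$ for $R\in SO(d)$. In that case $Q(G)=\frac\mu4|G+G^t|^2+\frac\lambda2(\tr G)^2$ and $\cL$ is the Lam\'e operator. For $d=2$ we always assume that $Q$ has this form, and we put $c_1=\frac12(\frac1\mu+\frac1{\lambda+2\mu})$.

For $i\in\Z^d$ let $x_i=\eps i$ and $Y_i=x_i+\eps(-\frac12,\frac12)^d$. Let $\cI$ index the cells $Y_i$ that meet $D$. The holes are the sets $x_i+aT$, with $a>0$ and $a/\eps\to0$.

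Let $\cH$ be the class of homeomorphisms $y$ of $\R^d$ such that $y\in W^{1,1}_{\rm loc}$, $\int W(\nabla y)<\infty$, and $y-\id$ is constant outside a compact set. The admissible class for \eqref{eq:J} is
\[
\cA_\eps=\{y\in\cH:\ y=\id\text{ outside }D^\eps\}.
\]
By Lemma \ref{lem:W}, $\cH$ is stable under composition, on either side, with smooth diffeomorphisms that are translations outside a compact set.

\smallskip
\noindent{\bf Asymptotic regimes.} Let $\delta$ denote the size of the displacement. A hole acts with the effective radius $\rho=\max\{a,\delta\}$ and stores an energy of order $e_\eps$, where
\begin{equation}\label{eq:scales}
e_\eps=\begin{cases}\delta^2\rho^{d-2},&d\ge3,\\ \delta^2/\log(\eps/\rho),&d=2.\end{cases}
\qquad\text{We set}\qquad \sigma_\eps^2=\frac{\eps^d\delta^2}{e_\eps},\qquad \tau_\eps=\frac\delta a .
\end{equation}
The load determines $\delta=\delta_\eps$ as the unique solution in $(0,\eps)$ of
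\begin{equation}\label{eq:delta}
\delta=\ell\,(1\wedge\sigma_\eps^2).
\end{equation}
Indeed, the right hand side is nonincreasing in $\delta$. For $d\ge3$ we have
\begin{equation}\label{eq:delta3}
\delta=\min\bigl\{\ell,\ \ell\eps^da^{2-d},\ (\ell\eps^d)^{1/(d-1)}\bigr\}\le\eps^{d/(d-1)},
\end{equation}
and for $d=2$ we have $\delta/\eps\le\eps\log(\eps/\delta)$. In both cases $\rho/\eps\to0$. Passing to a sequence $\eps\to0$, we assume that
\[
\sigma_\eps\to\sigma_0\in[0,\infty],\qquad\tau_\eps\to\tau_0\in[0,\infty].
\]
Following \cite{Jing}, the cases $\sigma_0=0$, $0<\sigma_0<\infty$ and $\sigma_0=\infty$ are called super-critical, critical and sub-critical. If $\delta\le a$, then $\sigma_\eps$ is the parameter of that paper. The ratio $\tau_\eps$ has no counterpart in the linear theory.

\subsection{Hyperelastic capacities}
Let $d\ge3$. For $s>0$ and $\xi\in\R^d$ define
\begin{equation}\label{eq:Phi}
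\Phi_s(\xi)=\inf\Bigl\{\int_{\R^d}W(\nabla y):\ y\in\cH,\ y=\id\text{ on }sT,\ y=\id+\xi\text{ outside a compact set}\Bigr\},
\end{equation}
and $\Phi=\Phi_1$. Rescaling gives $\Phi_s(\xi)=s^d\Phi(\xi/s)$. For $0<\tau<\infty$ let
\begin{equation}\label{eq:phitau}
\varphi_\tau(\xi)=\frac{\Phi(\tau\xi)}{\max\{\tau^2,\tau^d\}},\qquad\text{so that}\qquad\Phi_a(\delta\xi)=e_\eps\,\varphi_{\tau_\eps}(\xi).
\end{equation}
The linear capacity is the positive definite quadratic form
\begin{equation}\label{eq:phi0}
\varphi_0(\xi)=\tfrac12M\xi\cdot\xi=\min\Bigl\{\int_{\R^d}Q(\nabla w):\ \nabla w\in L^2,\ w-\xi\in L^{\frac{2d}{d-2}},\ w=0\text{ on }T\Bigr\}.
\end{equation}
Smooth fields that vanish near $T$ and equal $\xi$ outside a compact set are dense in this class. For the Lam\'e operator, $M$ is the matrix $A_T^{-1}$ of \cite{Jing}.

\subsection{Main results}
The first result describes the cell problem.

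\begin{theorem}\label{thm:cell}
Let $d\ge3$ and assume (A1)--(A4). Then $\Phi$ is locally Lipschitz, and
\[
c(|\xi|^2+|\xi|^d)\le\Phi(\xi)\le C(|\xi|^2+|\xi|^d).
\]
\begin{itemize}
\item[(1)] As $\tau\to0$, $\varphi_\tau\to\varphi_0$ locally uniformly.
\item[(2)] As $\tau\to\infty$, $\varphi_\tau$ converges locally uniformly to a function $\varphi_\infty$. It is positively homogeneous of degree $d$, positive away from $0$, and independent of $T$. If $W$ is isotropic, then $\varphi_\infty(\xi)=\frac\kappa d|\xi|^d$ for some $\kappa>0$.
\end{itemize}
\end{theorem}

The effective potential of the holes is
\begin{equation}\label{eq:phi}
\varphi=\varphi_{\tau_0}\quad\text{if }d\ge3,\qquad\varphi(\xi)=\frac\pi{c_1}|\xi|^2\quad\text{if }d=2 .
\end{equation}
Minimizers of \eqref{eq:J} need not exist under our assumptions, so we work with almost minimizers.

\begin{theorem}\label{thm:hom}
Let $d\ge2$ and assume (A1)--(A4). Let $y^\eps\in\cA_\eps$ satisfy $J_\eps(y^\eps)\le\inf_{\cA_\eps}J_\eps+o(\ell\delta)$, and put $u^\eps=(y^\eps-\id)/\delta$.
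\begin{itemize}
\item[(1)] In the super-critical setting, $\inf J_\eps/(\ell\delta)\to-\int_D\varphi^*(f)$. The sequence $u^\eps$ is bounded in $L^2(D)$, and each weak limit point satisfies
\[
u(x)\in\partial\varphi^*(f(x))\quad\text{for a.e. }x\in D .
\]
If $\varphi^*$ is differentiable at $f(x)$ for a.e.\ $x$, then $u^\eps\to\nabla\varphi^*(f)$ strongly in $L^q(D)$ for $1\le q<2$.
\item[(2)] In the critical setting, $u^\eps$ is bounded in $H^1_0(D)$, each weak limit point minimizes
\[
J_0(u)=(1\wedge\sigma_0^2)\int_D\Bigl(Q(\nabla u)+\frac{\varphi(u)}{\sigma_0^2}\Bigr)-\int_Df\cdot u
\]
over $H^1_0(D)$, and $\inf J_\eps/(\ell\delta)\to\min J_0$.
\item[(3)] In the sub-critical setting, the same holds with $J_0(u)=\int_D(Q(\nabla u)-f\cdot u)$. Thus $u^\eps$ converges weakly in $H^1_0(D)$ to the solution of $-\cL u=f$.
\end{itemize}
\end{theorem}

For $d\ge3$ the potential $\varphi$ is quadratic exactly when $\tau_0=0$, and then we recover the three laws of \cite{Jing}. Inserting particular scalings in \eqref{eq:delta} gives the following.

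\begin{corollary}\label{cor:fixed}
Let $W$ be isotropic. For $\ell=1$ the following limits hold in $L^q(D)$, $1\le q<2$.
\begin{itemize}
\item[(1)] If $d\ge3$ and $a\gg\eps^{d/(d-1)}$, then $a^{d-2}\eps^{-d}(y^\eps-\id)\to M^{-1}f$.
\item[(2)] If $d\ge3$ and $a\ll\eps^{d/(d-1)}$, then $\eps^{-d/(d-1)}(y^\eps-\id)\to u$, where $\kappa|u|^{d-2}u=f$.
\item[(3)] If $d=2$ and $a=\eps^\alpha$, $\alpha>1$, then $(y^\eps-\id)/(\eps^2|\log\eps|)\to\frac{c_1}{2\pi}((\alpha\wedge2)-1)f$.
\end{itemize}
If $d\ge3$, $\ell=\eps^{d/(d-2)}$ and $a\ll\ell$, then $(y^\eps-\id)/\ell$ converges weakly in $H^1_0(D)$ to the solution of $-\cL u+\kappa|u|^{d-2}u=f$.
\end{corollary}

The exponent in (A3) cannot be lowered.

\begin{proposition}\label{prop:sharp}
Let $d\ge3$. Assume (A1), (A2), and $W(F)\le C(1+|F|^{d-1})$ whenever $\det F=1$. Then $\varphi_\tau(\xi)\to0$ as $\tau\to\infty$, for every $\xi$.
\end{proposition}

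The three-dimensional neo-Hookean energy belongs to this borderline class, in which injectivity is known to be delicate \cite{CDL}. We do not determine its homogenized law. The planar neo-Hookean energy is covered by Theorem \ref{thm:hom}.

\section{Oscillation and cut-off estimates for homeomorphisms}\label{sec:cut}

\subsection{The oscillation estimate}
The first inequality below is a form of the classical oscillation lemma for monotone maps \cite{Geh,Man}.

\begin{lemma}\label{lem:osc}
Let $y\in\cH$, $v=y-\id$, $x\in\R^d$ and $E=\int_{B_{2r}(x)}H(\nabla y)$. Then
\begin{equation}\label{eq:osc1}
\osc_{B_r(x)}v\le C\bigl(r+r^{1-d/2}E^{1/2}\bigr).
\end{equation}
If $d\ge3$, then also
\begin{equation}\label{eq:osc2}
\osc_{B_r(x)}v\le C\bigl(E^{1/d}+r^{1-d/2}E^{1/2}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Take $x=0$. Choose $t\in(r,2r)$ such that $v\in W^{1,p}(\partial B_t)$ and $\int_{\partial B_t}|\nabla v|^p\le2E/r$. Since $p>d-1$, Morrey's inequality on the sphere gives $\osc_{\partial B_t}v\le Cr(E/r^d)^{1/p}$. The set $y(B_t)$ is bounded and open with boundary $y(\partial B_t)$, so $\osc_{B_t}y=\osc_{\partial B_t}y$. Hence $\osc_{B_r}v\le Cr(1+(E/r^d)^{1/p})$, which implies \eqref{eq:osc1} because $p\ge2$.

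For \eqref{eq:osc2} put $s=E^{1/d}$. The claim is trivial if $s=0$, and follows from \eqref{eq:osc1} if $s\ge r/2$. Otherwise, for $x'\in B_r$, \eqref{eq:osc1} gives $\osc_{B_s(x')}v\le Cs$. Lemma \ref{lem:poin} gives
$|\langle v\rangle_{B_s(x')}-\langle v\rangle_{B_{2r}}|\le Cs^{1-d/2}E^{1/2}=Cs$.
Thus $|v(x')-\langle v\rangle_{B_{2r}}|\le Cs$.
\end{proof}

\subsection{The cut-off estimate}
The next lemma turns an admissible deformation into a competitor for the cell problem around any one hole.

\begin{lemma}\label{lem:cut}
Let $d\ge3$ and $d-2<\gamma<d$. There are $c_0,C>0$, depending only on $d$, $\gamma$ and $W$, with the following property. Let $y\in\cH$ be the identity on $aT\subset B_R$ and outside a compact set. Put
\[
U=\langle y-\id\rangle_{A_R},\qquad\Theta=\int_{|x|>R/2}H(\nabla y)\Bigl(\frac R{|x|}\Bigr)^\gamma dx .
\]
If $\Theta\le c_0R^d$, then
\[
\Phi_a(U)\le\int_{B_R}W(\nabla y)+C\Theta .
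\]
\end{lemma}

\begin{proof}
By scaling we take $R=1$. Let $v=y-\id$.

\emph{Step 1}: We show that
\begin{equation}\label{eq:vU}
|v(x)-U|\le\frac{|x|}4\quad\text{for }|x|\ge1,\qquad\int_{|x|>1}\frac{|v-U|^2}{|x|^{2+\gamma}}\le C\Theta .
\end{equation}
For $k\ge0$, cover the closure of $A_{2^k}$ by a bounded number of balls of radius $2^{k-2}$ centered in it. The doubled balls lie in $\{2^{k-1}<|x|<2^{k+2}\}$, so the integral of $H(\nabla y)$ on each is at most $C2^{k\gamma}\Theta\le C2^{kd}\Theta$. The annulus is connected, so \eqref{eq:osc2} bounds the oscillation of $v$ on its closure by $C2^k(\Theta^{1/d}+\Theta^{1/2})$. Summing over $k$ and taking $c_0$ small gives the first inequality.

Since $\gamma>d-2$, Hardy's inequality on the ray through $\omega\in\partial B_1$ reads
\[
\int_1^\infty|v(r\omega)-v(\omega)|^2r^{d-3-\gamma}\,dr\le C\int_1^\infty|\partial_rv(r\omega)|^2r^{d-1-\gamma}\,dr .
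\]
Moreover $\int_1^\infty r^{d-3-\gamma}dr<\infty$, and $\int_{\partial B_1}|v-U|^2\le C\int_{A_1}|\nabla v|^2$ by the trace and Poincar\'e inequalities. Integration in $\omega$ gives the second inequality.

\smallskip
\emph{Step 2}: Let $L>1$ be so large that $v$ is supported in $B_L$ and $|U|\|\nabla\chi\|_\infty/L$ is small. Define
\[
z(x)=y(x)-(1-\chi(x/L))\,U .
\]
Since $y(B_L)=B_L$, the map $z$ is $y$ followed by the diffeomorphism $\id-(1-\chi(\cdot/L))U$, so $z\in\cH$. It equals $y-U$ on $B_L$ and the identity outside $B_{2L}$. Also $|z(x)-x|\le|v(x)-U|$ everywhere, and $H(\nabla z)\le C|U|^2/L^2$ on $A_L$.

\smallskip
\emph{Step 3}: Let $\theta=1-\gamma/d\in(0,1)$. Fix a smooth function $\psi$ on $[0,\infty)$ with $\psi'>0$, $\psi(r)=r$ for $r\le2$, and $\psi(r)=3(r/3)^\theta$ for $r\ge3$. Then $g(x)=\psi(|x|)x/|x|$ is a diffeomorphism of $\R^d$. For $|x|\ge\frac12$, the matrices $|x|^{1-\theta}\nabla g(x)$ lie in a fixed compact subset of $\GL$, and
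\[
|\nabla^2g(x)|\le C|x|^{\theta-2},\qquad\det\nabla g(x)\le C|x|^{-\gamma}.
\]
Consider the homeomorphism
\[
\hat z=g\circ z\circ g^{-1}\in W^{1,1}_{\rm loc}.
\]
It is the identity outside $g(B_{2L})$. By \eqref{eq:vU} we have $z(\partial B_1)\subset B_{3/2}$, hence $z(B_1)\subset B_{3/2}$. Therefore $\hat z=z=y-U$ on $B_1$.

For a.e.\ $x$ with $|x|>1$ the chain rule gives
\[
\nabla\hat z(g(x))=A\,\nabla z(x)\,B,\qquad A=|x|^{1-\theta}\nabla g(z(x)),\quad B=|x|^{\theta-1}(\nabla g(x))^{-1}.
\]
Because $|z(x)-x|\le|x|/4$, both $A$ and $B$ lie in a fixed compact subset of $\GL$, and
\[
|AB-I|=\bigl|(\nabla g(z(x))-\nabla g(x))(\nabla g(x))^{-1}\bigr|\le C\frac{|v(x)-U|}{|x|}.
\]
We apply Lemma \ref{lem:W}(2), change variables by $g$, and use \eqref{eq:vU}. This gives
\[
\int_{|x|>1}W(\nabla\hat z)\le C\int_{|x|>1}\Bigl(H(\nabla z)+\frac{|v-U|^2}{|x|^2}\Bigr)\frac{dx}{|x|^\gamma}\le C\Theta+C|U|^2L^{d-2-\gamma}.
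\]
The map $\hat z+U$ is admissible in the definition of $\Phi_a(U)$, and it agrees with $y$ on $B_1$. We conclude by letting $L\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cell}}
For small displacements we need one more lemma.

\begin{lemma}\label{lem:lin}
Let $d\ge3$, $t_n\to0$ and $L_n\to\infty$. Let $w_n\in H^1(B_{2L_n})$ vanish on $T$. Suppose that $\|\nabla w_n\|_{L^2(B_{2L_n})}$ is bounded and $\langle w_n\rangle_{A_{L_n}}\to\xi$. Then
\[
\liminf_{n\to\infty}\,t_n^{-2}\int_{B_{2L_n}}W(I+t_n\nabla w_n)\ge\varphi_0(\xi).
\]
\end{lemma}

\begin{proof}
By the scale invariant Sobolev--Poincar\'e inequality, $w_n-\langle w_n\rangle_{A_{L_n}}$ is bounded in $L^{2d/(d-2)}(B_{2L_n})$. So every subsequence has a further subsequence that converges weakly in $H^1_{\rm loc}$ to a field $w$ admissible in \eqref{eq:phi0}. Apply Lemma \ref{lem:lsc} on a fixed ball, and let its radius tend to infinity.
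\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cell}]
\emph{Step 1: Growth.} Let $s\le1$. The map $\id+\chi(\cdot/R)\xi$, with $R=C\max\{1,|\xi|\}$ and $C$ large, is admissible in \eqref{eq:Phi}. It shows that $\Phi_s(\xi)\le C(|\xi|^2+|\xi|^d)$. Conversely, let $y$ be admissible. Letting $r\to\infty$ in \eqref{eq:osc2} and using Lemma \ref{lem:rig}, we get $|\xi|^d\le C\int W(\nabla y)$. Hence
\begin{equation}\label{eq:pin}
\Phi_s(\xi)\ge c|\xi|^d\qquad\text{for all }s>0 .
\end{equation}
The Sobolev inequality for $y-\id-\xi$, together with Lemma \ref{lem:rig}, gives $\Phi(\xi)\ge c|\xi|^2$.

\smallskip
\emph{Step 2: Continuity.} Let $s\le1$, let $y$ be admissible for $\Phi_s(\xi)$, and let $|\zeta|$ be small. With $h=\id+\chi\zeta$, the map $y\circ h$ is admissible for $\Phi_s(\xi+\zeta)$. We have $|\nabla h-I|\le C|\zeta|$, and $\nabla h=I$ outside $B_2$. Lemma \ref{lem:W}(1) and a change of variables give
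\[
\Phi_s(\xi+\zeta)\le\Phi_s(\xi)+C|\zeta|(1+\Phi_s(\xi)).
\]
So the functions $\Phi_s$, $s\le1$, are uniformly Lipschitz on bounded sets.

\smallskip
\emph{Step 3: Large displacements.} For $\tau\ge1$ we have $\varphi_\tau=\Phi_{1/\tau}$. Given $s$, the inclusion $s'T\subset sT$ holds for all small $s'$, and then $\Phi_{s'}\le\Phi_s$. Therefore $\Phi_s$ converges, as $s\to0$, to $\varphi_\infty:=\inf_s\Phi_s$. The convergence is locally uniform by Step 2, and $\varphi_\infty(\xi)\ge c|\xi|^d$ by \eqref{eq:pin}.

Any model hole contains a small multiple of any other, so $\varphi_\infty$ does not depend on $T$. Homogeneity follows from $\Phi_{ts}(t\xi)=t^d\Phi_s(\xi)$. If $W$ is isotropic, conjugation by $R\in SO(d)$ preserves the energy and replaces $(T,\xi)$ by $(RT,R\xi)$. Hence $\varphi_\infty$ is radial.

\smallskip
\emph{Step 4: Small displacements.} The minimizer in \eqref{eq:phi0} is linear in $\xi$. It can thus be approximated by smooth fields $w$ that are linear in $\xi$, vanish near $T$, and equal $\xi$ outside a fixed ball. For small $\tau$, the map $\id+\tau w$ is a diffeomorphism with energy $\tau^2(\int Q(\nabla w)+o(1))$. This gives the upper bound in (1).

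For the lower bound let $t_n\to0$ and $\xi_n\to\xi$, and let $y_n$ realize $\Phi(t_n\xi_n)$ up to $t_n^3$. By Step 1 and Lemma \ref{lem:rig}, the fields $w_n=(y_n-\id)/t_n$ have gradients bounded in $L^2$. Apply Lemma \ref{lem:lin} with $L_n$ so large that $w_n=\xi_n$ on $A_{L_n}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $\xi\ne0$, and let $\mathcal C$ be a circle that has the segment from $0$ to $-\xi$ as a diameter. Let $\mathsf R_t$ be the linear rotation by the angle $t$ parallel to the plane of $\mathcal C$. Points have zero $(d-1)$-capacity in $\R^{d-1}$. So for small $r>0$ there is a smooth $\psi$, equal to $1$ near $0$ and to $0$ on $[r,\infty)$, with $\int_0^r|\psi'|^{d-1}t^{d-2}\,dt\le r$. Put
\[
z(x)=-\frac\xi2+\mathsf R_{\pi\psi(\dist(x,\mathcal C))}\Bigl(x+\frac\xi2\Bigr).
\]
These rotations preserve the distance to $\mathcal C$. Hence $z$ is a volume preserving diffeomorphism, equal to the identity outside a tube of radius $r$, and $|\nabla z|\le C(1+|\psi'|)$. Its energy is at most $Cr$, where $C$ depends on $\xi$.

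Near the origin $z(x)=-\xi+\mathsf R_\pi x$. Let $h(x)=\mathsf R_{\pi(1-\chi(x/t))}x$, with $\chi$ radial and $t$ so small that this formula for $z$ holds on $B_{2t}$. Then $h$ preserves volume, has bounded gradient, and is the identity outside $B_{2t}$. The map $z\circ h+\xi$ is the identity on $B_t$ and has energy at most $C(r+t^d)$. Thus $\Phi_s(\xi)\to0$ as $s\to0$.
\end{proof}

\section{Asymptotic analysis near the holes}\label{sec:holes}

For $y\in\cA_\eps$ we write $v=y-\id$, $u=v/\delta$ and $E_i=\int_{Y_i}H(\nabla y)$. By \eqref{eq:delta},
\begin{equation}\label{eq:E}
\frac{J_\eps(y)}{\ell\delta}=\cE_\eps(y)-\int_Df\cdot u,\qquad\text{where}\quad\cE_\eps(y)=\frac{1\wedge\sigma_\eps^2}{\delta^2}\int_DW(\nabla y).
\end{equation}

\begin{lemma}\label{lem:apriori}
For small $\eps$ and all $y\in\cA_\eps$,
\[
(1\wedge\sigma_\eps^2)\|\nabla u\|^2_{L^2}\le C\cE_\eps(y),\qquad\|u\|_{L^2}^2\le C(1+\cE_\eps(y)).
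\]
\end{lemma}

\begin{proof}
The first bound is Lemma \ref{lem:rig}. If $\sigma_\eps\ge1$, the second follows from the Poincar\'e inequality in $D$. Let $\sigma_\eps<1$ and $i\in\cI$. If $\rho=a$, let $A$ be the hole in $Y_i$, so that $\langle v\rangle_A=0$. If $\rho=\delta$, let $A=B_\delta(x_i)$. Since $v(x_i)=0$, \eqref{eq:osc1} gives
\[
|\langle v\rangle_A|^2\le C(\delta^2+\delta^{2-d}E_i)\le C\delta^2(1+E_i/e_\eps).
\]
In both cases $|A|$ is comparable to $\rho^d$, and Lemma \ref{lem:poin} yields $\int_{Y_i}|u|^2\le C\eps^d(1+E_i/e_\eps)$. We sum over $\cI$, and use Lemma \ref{lem:rig} and $\eps^d/e_\eps=\sigma_\eps^2/\delta^2$.
\end{proof}

For $d=2$ we abbreviate $m=\log(\eps/\rho)\to\infty$ and use the Kelvin matrix
\[
\Gamma(x)=\frac{c_1}{2\pi}(\log|x|)I-\frac1{4\pi}\Bigl(\frac1\mu-\frac1{\lambda+2\mu}\Bigr)\frac{x\otimes x}{|x|^2}.
\]
For $b\in\R^2$, the field $w=\Gamma b$ solves $\cL w=0$ away from the origin. Its gradient is homogeneous of degree $-1$, and the traction $DQ(\nabla w)x/|x|$ has integral $b$ on each circle centered at the origin. Integration by parts gives
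\begin{equation}\label{eq:kelvin}
\int_{B_R\setminus B_r}Q(\nabla w)=\frac{c_1}{4\pi}|b|^2\log\frac Rr .
\end{equation}

\begin{proposition}\label{prop:up}
There are radii $R=R_\eps=o(\eps)$ with the following property. For each $\xi\in\R^d$ and small $\eps$ there is $z_\xi\in\cH$ such that $z_\xi=\id$ on $aT$, $z_\xi=\id+\delta\xi$ outside $B_R$, and
\[
\int_{\R^d}W(\nabla z_\xi)\le e_\eps(\varphi(\xi)+o(1)).
\]
This holds uniformly for $\xi$ in bounded sets.
\end{proposition}

\begin{proof}
\emph{The case $d\ge3$.} Take $R=\sqrt{\rho\eps}$. Since $\varphi$ is continuous, it suffices to treat a sequence $\xi_\eps\to\xi$ with an arbitrarily small error $\vartheta>0$. We choose a first approximation $z$ as follows.
\begin{itemize}
\item If $\tau_0=0$, then $z=\id+\delta w(\cdot/a)$, where $w$ is a smooth field that realizes \eqref{eq:phi0} up to $\vartheta$, vanishes near $T$, and equals $\xi$ outside a compact set.
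\item If $0<\tau_0<\infty$, then $z=a\,y(\cdot/a)$, where $y$ nearly realizes $\Phi(\tau_0\xi)$.
\item If $\tau_0=\infty$, then $z=\delta\,y(\cdot/\delta)$, where $y$ nearly realizes $\Phi_s(\xi)$ for a fixed small $s$. Note that $aT\subset\delta sT$ for small $\eps$.
\end{itemize}
In each case $z=\id$ on $aT$, and the energy of $z$ is at most $e_\eps(\varphi(\xi)+\vartheta+o(1))$. Also $z=\id+\delta\xi'_\eps$ outside $B_{L\rho}$, where $L\ge1$ is fixed and $\xi_\eps'\to\xi$. Now add $\delta(\xi_\eps-\xi'_\eps)\chi(\cdot/(L\rho))$. This term has gradient $o(\delta/\rho)$, supported in $A_{L\rho}$. So the sum is a homeomorphism, and the extra energy is $o(e_\eps)$.

\smallskip
\emph{The case $d=2$.} Take $R=\eps/m$, so that $\log(R/\rho)=(1+o(1))m$, and let
\[
w(x)=\frac{2\pi\delta}{c_1\log(R/\rho)}\,\Gamma(x/\rho)\,\xi .
\]
Then $w=O(\delta/m)$ on $A_\rho$, and $w=\delta\xi+O(\delta/m)$ on $A_{R/2}$. Using $\chi$ on these two annuli, we modify $w$ to a field $\tilde w$ that vanishes on $B_\rho$ and equals $\delta\xi$ outside $B_R$. It satisfies $|\nabla\tilde w(x)|\le C\delta/(m|x|)\le C/m$. Hence $z_\xi=\id+\tilde w$ is a diffeomorphism. The two annuli contribute $O(\delta^2/m^2)$ to its energy, and the claim follows from Taylor's formula and \eqref{eq:kelvin}.
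\end{proof}

The matching lower bound holds at all but a vanishing fraction of the holes.

\begin{proposition}\label{prop:low}
Let $\sigma_0<\infty$, and let $y^\eps\in\cA_\eps$ satisfy $\cE_\eps(y^\eps)\le C$. There are radii $R=R_\eps=o(\eps)$ and sets $\cG\subseteq\cI$ with $\eps^d\#(\cI\setminus\cG)\to0$ such that the following holds. Put
\[
\xi_i=\langle u^\eps\rangle_{x_i+A_R},\qquad\bar u^\eps=\sum_{i\in\cI}\xi_i\mathbf 1_{Y_i}.
\]
Then $\|u^\eps-\bar u^\eps\|_{L^2(\R^d)}\to0$, and uniformly in $i\in\cG$,
\begin{equation}\label{eq:low}
\int_{B_{2R}(x_i)}W(\nabla y^\eps)\ge e_\eps(\varphi(\xi_i)-o(1)).
\end{equation}
\end{proposition}

\begin{proof}
Since $\sigma_0<\infty$, Lemma \ref{lem:rig} and \eqref{eq:scales} give
\begin{equation}\label{eq:budget}
\sum_{i\in\cI}E_i\le Ce_\eps\eps^{-d},\qquad\|\nabla u^\eps\|_{L^2}^2\le C\sigma_\eps^{-2}.
\end{equation}
Below we choose $\rho\ll R\ll\eps$ if $d\ge3$, and $R=\eps/m$ if $d=2$. Lemma \ref{lem:poin} on each cell then bounds $\|u^\eps-\bar u^\eps\|^2_{L^2}$ by $C(\rho/R)^{d-2}$ or by $C(\log m)/m$, respectively. This tends to zero, and so $\bar u^\eps$ is bounded in $L^2$ by Lemma \ref{lem:apriori}.

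For $\Lambda\ge1$ let $\cG_\Lambda$ consist of those $i\in\cI$ with $E_i\le\Lambda e_\eps$ and $|\xi_i|\le\Lambda$. By Chebyshev's inequality, $\eps^d\#(\cI\setminus\cG_\Lambda)\le C/\Lambda$. It suffices to prove \eqref{eq:low} on $\cG_\Lambda$ for each fixed $\Lambda$, after discarding $o(\eps^{-d})$ further indices. Indeed, we can then let $\Lambda=\Lambda_\eps$ tend to infinity slowly enough. There are three cases.

\smallskip
\emph{Case 1: $d\ge3$ and $\tau_0>0$.} Let $\beta=1/(d-1)$. By \eqref{eq:delta3} we have $\rho\le C\delta\le C\eps^{1+\beta}$. Fix $\gamma\in(d-2,d)$ with $\gamma(1+\beta/2)>d$. Let $\mathcal R$ be the set of powers of $2$ in $[\eps^{1+3\beta/4},\eps^{1+\beta/2}]$, so that $\#\mathcal R\ge c|\log\eps|$. For $R\in\mathcal R$ and $i\in\cI$ put
\[
\Theta_i(R)=\int_{|x-x_i|>R/2}H(\nabla y^\eps)\Bigl(\frac R{|x-x_i|}\Bigr)^\gamma dx .
\]
The integrand vanishes a.e.\ outside $D$. Let $x\in D\cap Y_j$. Comparison with an integral gives, as $\gamma<d$,
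\[
\sum_{i\in\cI,\ i\ne j}\Bigl(\frac R{|x-x_i|}\Bigr)^\gamma\le CR^\gamma\eps^{-d}\le C\eps^{\gamma(1+\beta/2)-d}.
\]
For the remaining index, the sum of $(R/|x-x_j|)^\gamma$ over those $R\in\mathcal R$ with $R<2|x-x_j|$ is geometric and at most $C$. We average over $\mathcal R$ and use \eqref{eq:budget}. This produces one $R\in\mathcal R$ with
\[
\sum_{i\in\cI}\Theta_i(R)\le C\bigl(|\log\eps|^{-1}+\eps^{\gamma(1+\beta/2)-d}\bigr)e_\eps\eps^{-d}\le\frac{Ce_\eps\eps^{-d}}{|\log\eps|}.
\]
Discard the $o(\eps^{-d})$ indices with $\Theta_i(R)>e_\eps|\log\eps|^{-1/2}$. For the others $\Theta_i(R)\le e_\eps\le\rho^d\ll R^d$, so Lemma \ref{lem:cut} applies with center $x_i$. With \eqref{eq:phitau} it gives
\[
\int_{B_R(x_i)}W(\nabla y^\eps)\ge e_\eps\bigl(\varphi_{\tau_\eps}(\xi_i)-C|\log\eps|^{-1/2}\bigr).
\]
By Theorem \ref{thm:cell}, $\varphi_{\tau_\eps}\to\varphi$ uniformly on $\{|\xi|\le\Lambda\}$. This proves \eqref{eq:low}.

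\smallskip
\emph{Case 2: $d\ge3$ and $\tau_0=0$.} Here $\rho=a$ for small $\eps$, and we take $R=\sqrt{a\eps}$. For $i\in\cG_\Lambda$, the field $w=u^\eps(x_i+a\,\cdot)$ vanishes on $T$ and has mean $\xi_i$ on $A_{R/a}$. Moreover
\[
\int_{B_{2R/a}}|\nabla w|^2\le\Lambda,\qquad\frac1{e_\eps}\int_{B_{2R}(x_i)}W(\nabla y^\eps)=\frac1{\tau_\eps^2}\int_{B_{2R/a}}W(I+\tau_\eps\nabla w).
\]
If \eqref{eq:low} failed along a sequence of such indices, we could assume that $\xi_i$ converges. This would contradict Lemma \ref{lem:lin}.

\smallskip
\emph{Case 3: $d=2$.} Let $i\in\cG_\Lambda$, translate $x_i$ to the origin, and put $r=\rho m^{-1/2}$ and $v=y^\eps-\id$. The constants now depend on $\Lambda$. If $\rho=a$, then $B_r$ lies in the hole for small $\eps$. If $\rho=\delta$, we use \eqref{eq:osc1} and $E_i\le\Lambda\delta^2/m$. On the outer circle we use the trace and Poincar\'e inequalities on $A_R$. In either case we obtain
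\begin{equation}\label{eq:traces}
\sup_{\partial B_r}|v|+\bigl\langle|v-\delta\xi_i|\bigr\rangle_{\partial B_R}\le C\delta m^{-1/2}.
\end{equation}
There is a function $\omega$, with $\omega(t)\to0$ as $t\to0$, such that for all $G$ and all small $P$,
\begin{equation}\label{eq:calib}
W(I+G)\ge DQ(P):G-Q(P)-\omega(|P|)|G|^2 .
\end{equation}
For $|G|\le|P|^{1/2}$ this follows from Taylor's formula and $Q(G-P)\ge0$. For $|G|>|P|^{1/2}$ it follows from $W\ge0$ and $|DQ(P):G|\le C|P|^{1/2}|G|^2$.

Let $b=2\pi\delta\xi_i/(c_1m)$ and $P=\nabla(\Gamma b)$. Then $|P|\le Cm^{-1/2}$ outside $B_r$. Integration by parts and \eqref{eq:traces} give
\[
\int_{B_R\setminus B_r}DQ(P):\nabla v=b\cdot\delta\xi_i+O(|b|\delta m^{-1/2})=e_\eps(2\varphi(\xi_i)+o(1)).
\]
By \eqref{eq:kelvin} and $\log(R/r)=(1+o(1))m$, the integral of $Q(P)$ on this annulus is $e_\eps(\varphi(\xi_i)+o(1))$. Integrating \eqref{eq:calib} with $G=\nabla v$ and using $E_i\le\Lambda e_\eps$, we get \eqref{eq:low}.
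\end{proof}

\section{A unified proof for homogenization}\label{sec:proof}

We now prove Theorem \ref{thm:hom}. The same upper bound serves in all three settings. For $u\in C^\infty_c(D;\R^d)$ put
\[
J_0(u)=(1\wedge\sigma_0^2)\int_DQ(\nabla u)+(1\wedge\sigma_0^{-2})\int_D\varphi(u)-\int_Df\cdot u ,
\]
which agrees with the functionals in items (2) and (3). We claim that
\begin{equation}\label{eq:limsup}
\limsup_{\eps\to0}\frac{\inf J_\eps}{\ell\delta}\le\inf_{C^\infty_c}J_0 .
\end{equation}
Fix $u\in C_c^\infty(D;\R^d)$, and let $R$ and $z_\xi$ be as in Proposition \ref{prop:up}, with $z_0=\id$. Define
\[
\tilde u(x)=u(x)+\sum_i\Bigl(1-\chi\Bigl(\frac{x-x_i}R\Bigr)\Bigr)(u(x_i)-u(x)).
\]
This field is constant on each $B_R(x_i)$ and equals $u$ outside the balls $B_{2R}(x_i)$. For small $\eps$ it is supported in $D$, and $|\nabla\tilde u|\le C\|\nabla u\|_\infty$. Hence $\id+\delta\tilde u$ is a diffeomorphism. Set
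\[
y(x)=\begin{cases}x_i+z_{u(x_i)}(x-x_i),&x\in B_R(x_i),\\ x+\delta\tilde u(x),&\text{elsewhere}.\end{cases}
\]
The two formulas agree on $\partial B_R(x_i)$, and both map $B_R(x_i)$ onto its translate by $\delta u(x_i)$. So $y$ is a homeomorphism and $y\in\cA_\eps$.

The balls $B_{2R}(x_i)$ occupy a vanishing part of $D$. By Taylor's formula, Proposition \ref{prop:up} and the convergence of Riemann sums,
\[
\frac1{\delta^2}\int_DW(\nabla y)\le\int_DQ(\nabla u)+o(1)+\frac1{\sigma_\eps^2}\Bigl(\int_D\varphi(u)+o(1)\Bigr).
\]
In particular $\cE_\eps(y)$ is bounded, so $(y-\id)/\delta$ is bounded in $L^2$ by Lemma \ref{lem:apriori}. It equals $u$ outside a set of vanishing measure, and hence converges weakly to $u$. Now \eqref{eq:limsup} follows from \eqref{eq:E}.

\medskip

By \eqref{eq:E} and Lemma \ref{lem:apriori}, $\inf J_\eps/(\ell\delta)$ is bounded below. Let $y^\eps$ be almost minimizers. Since $J_\eps(\id)=0$, we have $\cE_\eps(y^\eps)\le\|f\|_{L^2}\|u^\eps\|_{L^2}+o(1)$. Lemma \ref{lem:apriori} then shows that $\cE_\eps(y^\eps)$ and $\|u^\eps\|_{L^2}$ are bounded, and that $u^\eps$ is bounded in $H^1_0(D)$ if $\sigma_0>0$.

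If $\sigma_0<\infty$, we apply Proposition \ref{prop:low} and put $G_\eps=D\cap\bigcup_{i\in\cG}Y_i$. Then $|D\setminus G_\eps|\to0$, and summing \eqref{eq:low} gives
\begin{equation}\label{eq:sum}
\frac{\sigma_\eps^2}{\delta^2}\sum_{i\in\cG}\int_{B_{2R}(x_i)}W(\nabla y^\eps)\ge\int_{G_\eps}\varphi(\bar u^\eps)-o(1).
\end{equation}

\subsection{The super-critical setting}
We have $\varphi(0)=0$ and $\varphi(\xi)\ge c|\xi|^2-C$, so $0\le\varphi^*(f)\le C(1+|f|^2)$. First,
\begin{equation}\label{eq:dual}
\inf_{C^\infty_c}J_0=-\int_D\varphi^*(f).
\end{equation}
To see this, take a dense sequence in $\R^d$ that starts with $0$. Let $u_n(x)$ minimize $\varphi(\xi)-f(x)\cdot\xi$ among its first $n$ terms. By monotone convergence, $\int(\varphi(u_n)-f\cdot u_n)$ tends to the right hand side of \eqref{eq:dual}. Each $u_n$ is the a.e.\ limit of uniformly bounded test functions. The reverse inequality is Young's inequality.

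The integrals of $\varphi^*(f)$ and $|f\cdot\bar u^\eps|$ over $D\setminus G_\eps$ tend to zero. So \eqref{eq:E} and \eqref{eq:sum} imply
\[
0\le\int_{G_\eps}\bigl(\varphi(\bar u^\eps)+\varphi^*(f)-f\cdot\bar u^\eps\bigr)\le\frac{J_\eps(y^\eps)}{\ell\delta}+\int_D\varphi^*(f)+o(1).
\]
By \eqref{eq:limsup} and \eqref{eq:dual}, the right hand side has a nonpositive upper limit. This proves the convergence of the infima, and shows that the integral over $G_\eps$ tends to zero.

Let $u^\eps\rightharpoonup u$ in $L^2$ along a subsequence. Then also $\mathbf 1_{G_\eps}\bar u^\eps\rightharpoonup u$. The functional
\[
w\mapsto\int_D\bigl(\varphi^{**}(w)+\varphi^*(f)-f\cdot w\bigr)
\]
has a nonnegative convex integrand, and it tends to zero along $\mathbf 1_{G_\eps}\bar u^\eps$. By weak lower semicontinuity it vanishes at $u$. This means that $u\in\partial\varphi^*(f)$ a.e.

Finally, suppose that $\varphi^*$ is differentiable at $f(x)$ for a.e.\ $x$. Every subsequence has a further subsequence along which, for a.e.\ $x$, $\bar u^\eps(x)$ is a maximizing sequence for $\xi\mapsto f(x)\cdot\xi-\varphi(\xi)$. Such a sequence is bounded, and its only limit point is $\nabla\varphi^*(f(x))$. So $u^\eps\to\nabla\varphi^*(f)$ in measure. The $L^2$ bound upgrades this to convergence in $L^q$ for $q<2$.

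\subsection{The critical setting}
Along a subsequence, $u^\eps\to u$ weakly in $H^1_0(D)$ and strongly in $L^2(D)$. We may assume that $\bar u^\eps\to u$ and $\mathbf 1_{G_\eps}\to1$ a.e.\ in $D$. We bound the energy inside the balls $B_{2R}(x_i)$ by \eqref{eq:sum} and Fatou's lemma. We bound the energy outside them by Lemma \ref{lem:lsc}. Adding the two bounds, we get
\begin{equation}\label{eq:liminf}
\liminf_{\eps\to0}\frac{J_\eps(y^\eps)}{\ell\delta}\ge J_0(u).
\end{equation}
The continuous function $\varphi$ is either quadratic or comparable to $|\xi|^d$ at infinity. Test functions are dense in $H^1_0(D)$ and in $H^1_0(D)\cap L^d(D)$. Hence the infimum of $J_0$ over $C_c^\infty$ equals its infimum over $H^1_0(D)$. Comparing \eqref{eq:liminf} with \eqref{eq:limsup}, we see that $u$ minimizes $J_0$ and that the infima converge.

\subsection{The sub-critical setting}
Here \eqref{eq:liminf} follows from Lemma \ref{lem:lsc} on all of $D$, and we conclude as before. The minimizer of $J_0$ is unique by Korn's inequality, so the whole sequence converges. This completes the proof of Theorem \ref{thm:hom}.

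\begin{proof}[Proof of Corollary \ref{cor:fixed}]
If $\ell=1$, then $\delta=\sigma_\eps^2\to0$. By \eqref{eq:delta3}, item (1) has $\delta=\eps^da^{2-d}$ and $\tau_0=0$, and item (2) has $\delta=\eps^{d/(d-1)}$ and $\tau_0=\infty$. In item (3), $\delta=\eps^2\log(\eps/\rho)$ lies between $\eps^2$ and $C\eps^2|\log\eps|$. Hence $\log(\eps/\rho)=((\alpha\wedge2)-1+o(1))|\log\eps|$. In each case $\varphi$ is strictly convex, and Theorem \ref{thm:hom}(1) applies. For the last assertion we have $\delta=\ell$, $\sigma_\eps=1$ and $\tau_0=\infty$, and $J_0$ is strictly convex.
\end{proof}

\appendix
\section{Some useful lemmas}

\begin{lemma}\label{lem:rig}
Every $y\in\cH$ satisfies $\int_{\R^d}H(\nabla y)\le C\int_{\R^d}W(\nabla y)$.
\end{lemma}

\begin{proof}
We use the rigidity estimate, due to \cite{FJM} for $q=2$; see \cite{CDM} for $1<q<\infty$. It states that for a ball $B$ and $y\in W^{1,q}(B;\R^d)$ there is $R\in SO(d)$ with
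\[
\|\nabla y-R\|_{L^q(B)}\le C(d,q)\|\dist(\nabla y,SO(d))\|_{L^q(B)}.
\]
If $B$ contains the support of $\nabla y-I$, then $\langle\nabla y\rangle_B=I$. So $R$ may be replaced by $I$ at the cost of doubling the constant. Take $q=2$ and $q=p$, and use (A3).
\end{proof}

\begin{lemma}\label{lem:poin}
Let $\Omega$ be a ball or a cube, let $A\subseteq\Omega$ have measure $s^d>0$, and let $w\in H^1(\Omega)$. Then
\[
\bigl\langle|w-\langle w\rangle_A|^2\bigr\rangle_\Omega\le Ck\int_\Omega|\nabla w|^2,\qquad k=\begin{cases}s^{2-d},&d\ge3,\\ \log(2+|\Omega|/s^2),&d=2.\end{cases}
\]
\end{lemma}

\begin{proof}
For $d\ge3$, the Sobolev--Poincar\'e and H\"older inequalities give $|\langle w\rangle_A-\langle w\rangle_\Omega|^2\le Ck\int_\Omega|\nabla w|^2$. For $d=2$, the inequalities of Trudinger and Jensen give the same bound. Combine it with the Poincar\'e inequality on $\Omega$.
\end{proof}

\begin{lemma}\label{lem:W}
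Let $F\in\GL$.
\begin{itemize}
\item[(1)] If $|B-I|\le\frac12$, then $1+W(FB)\le(1+C|B-I|)(1+W(F))$.
\item[(2)] If $A$ and $B$ lie in a compact set $K\subset\GL$, then
\[
W(AFB)\le C_K\bigl(W(F)+|F-I|^2+|AB-I|^2\bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Along $C^1$ paths $A(t)$, $B(t)$ in $\GL$, condition (A4) gives
\[
\Bigl|\frac d{dt}\log\bigl(1+W(AFB)\bigr)\Bigr|\le C\bigl(|A'A^{-1}|+|B^{-1}B'|\bigr).
\]
This proves (1). Since $\GL$ is connected, it also shows that $W(AFB)\le C_K(1+W(F))$, as in \cite{Ball}. That gives (2) unless $|F-I|+|AB-I|$ is small. In the remaining case $AFB-I=A(F-I)B+(AB-I)$ is small, and we use $W(I+G)\le C|G|^2$ for small $G$.
\end{proof}

\begin{lemma}\label{lem:lsc}
Let $\Omega$ be bounded, $t_n\to0$, and $G_n\rightharpoonup G$ in $L^2(\Omega)$. If $\Omega_n\subseteq\Omega$ and $|\Omega\setminus\Omega_n|\to0$, then
\[
\liminf_{n\to\infty}\,t_n^{-2}\int_{\Omega_n}W(I+t_nG_n)\ge\int_\Omega Q(G).
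\]
\end{lemma}

\begin{proof}
This is the truncation argument of \cite{FJM}; see also \cite{DNP}. Remove from $\Omega_n$ the set where $|G_n|>t_n^{-1/2}$, whose measure tends to zero. On the rest, $t_n^{-2}W(I+t_nG_n)\ge Q(G_n)-o(1)|G_n|^2$. We still have $\mathbf 1_{\Omega_n}G_n\rightharpoonup G$, and $Q$ is convex.
\end{proof}

\end{document}
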